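\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\tilde{\omega}}
\newcommand{\ohat}{\hat{\omega}}
\newcommand{\ob}{\bar{\omega}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\x}{\,\cdot\,,}

\begin{document}
\begin{center}
{\Large\bf Multibump nodal solutions for an indefinite elliptic problem
via a relaxed Nehari-type set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent We give a short proof of the theorem of Gir\~ao and Gomes on
multibump nodal solutions of
$$
-\Delta u=a^+[\lambda u+f(\x u)]-\mu a^-g(\x u)
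$$
in $H^1_0(\Omega)$, for large $\mu$, including their strong convergence to
least energy solutions on the components of $\{a>0\}$. The solutions
minimize a modified energy on a weakly closed set, independent of $\mu$,
in which the Nehari identities are relaxed to inequalities.

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\Delta u=a^+[\lambda u+f(\x u)]-\mu a^-g(\x u)&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
for large values of the parameter $\mu\geq0$. The hypotheses are those of
Gir\~ao and Gomes \cite{GG2}. Thus $\Omega\subset\R^N$, $N\geq1$, is a bounded
Lipschitz domain, $a\in C(\Omega)\cap L^\infty(\Omega)$ and
$a^\pm=\max\{\pm a,0\}$. The set $\Omega^+:=\{a>0\}$ is Lipschitz, with
components $\ot$, $\ohat$, $\ob$, and $\Omega^-:=\{a<0\}$ coincides with
$\Omega\setminus\overline{\Omega^+}$. Extending functions by zero, we regard
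$$
V:=H^1_0(\Omega^+)=H^1_0(\ot)\oplus H^1_0(\ohat)\oplus H^1_0(\ob)
$$
as a subspace of $H:=H^1_0(\Omega)$. The regularity of the domains is used
only through the identity\footnote{The identity still holds if the components
are Lipschitz and their boundaries meet in sets of zero surface measure,
since $u$ then has zero trace on each component. Common walls must be
excluded, as they are in \cite{GG2}, where $L^q$ norms on $\partial\Omega^+$
and $\partial\Omega^-$ are identified. Indeed, for $\Omega=(0,3)$ and
$a=\sin^2\pi x$, the conclusion of Theorem~\ref{thm} would contradict
uniqueness for the Cauchy problem.}
\begin{equation}\label{V}
V=\{u\in H:\ u=0\mbox{ a.e.\ in }\Omega^-\}.
\end{equation}

Fix $2<p<2^*$, with $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=+\infty$ otherwise.
We assume that $f$ and $f':=\partial f/\partial s$ are continuous on
$\Omega^+\times\R$ and that $g$ is continuous on $\Omega^-\times\R$. With
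$F(x,s)=\int_0^sf(x,\tau)\,d\tau$ and $G(x,s)=\int_0^sg(x,\tau)\,d\tau$, we
require:
\begin{enumerate}
\item[(a)] $|f'(\x s)|\leq C(1+|s|^{p-2})$ and $|g(\x s)|\leq C(1+|s|^{p-1})$
for some $C>0$.
\item[(b)] There are $\theta>2$ and $\vartheta>1$ such that, for $s\neq0$,
$$
0<\theta F(\x s)\leq sf(\x s),\qquad 0<\vartheta G(\x s)\leq sg(\x s).
$$
\item[(c)] $f(\x s)/s<f'(\x s)$ for $s\neq0$.
\item[(d)] $0\leq\lambda<\Lambda_1$, where $\Lambda_1$ is the least of the
first Dirichlet eigenvalues of $-\Delta u=l\,a^+u$ on $\ot$, $\ohat$ and $\ob$.
\end{enumerate}

We write $\langle u,v\rangle=\int\nabla u\cdot\nabla v$ and
$\|u\|=\langle u,u\rangle^{1/2}$, and $|u|_p$ for the norm of $L^p(\Omega)$.
The weak solutions of \eqref{P} are the critical points in $H$ of the energy
$$
I_\mu(u)=\tfrac12\|u\|^2-\Phi(u)+\mu\Psi(u),
$$
where
$$
\Phi(u)=\int_{\Omega^+}a^+\left[\tfrac{\lambda}{2}u^2+F(\x u)\right],
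\qquad\Psi(u)=\int_{\Omega^-}a^-G(\x u).
$$
On each component $\omega$ of $\Omega^+$ we have the limit problem
\begin{equation}\label{lim}
-\Delta y=a^+[\lambda y+f(\x y)],\qquad y\in H^1_0(\omega).
\end{equation}
A nodal (respectively, positive) solution of \eqref{lim} has {\em least
energy}\/ if it minimizes $I_0$ among all nodal (respectively, positive)
solutions. We prove the following result, which is
\cite[Theorem~1.1]{GG2}.

\begin{Thm}\label{thm}
There are $\check\mu$ and weak solutions $u^\mu\in H^1_0(\Omega)$ of
\eqref{P}, for $\mu>\check\mu$, with the following property. Every sequence
$\mu_n\to+\infty$ has a subsequence along which $u^{\mu_n}$ converges strongly
in $H^1_0(\Omega)$ to a function $z$ such that $z|_{\ot}$ is a least energy
nodal solution of \eqref{lim} on $\ot$, $z|_{\ohat}$ is a least energy positive
solution of \eqref{lim} on $\ohat$, and $z=0$ in $\ob\cup\Omega^-$.
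\end{Thm}

The same proof works for any finite number of components, each prescribed to
carry a positive, negative, nodal or zero limit: in \eqref{comp} below one
takes a function $u_i$ for each sign that is to appear on each component.
Moreover, the condition on $g$ in (b) is used only to know that $G(\x s)>0$
for $s\neq0$. This covers the variants mentioned in \cite{GG2}.

The only earlier proof of Theorem~\ref{thm} known to us is the one in
\cite{GG2}. It minimizes $I_\mu$ on a set defined by seven conditions, one of
which consists of three Nehari identities. Since identities of this kind are
lost in weak limits, functions must repeatedly be projected back onto the set.
This calls for a chain of estimates which are uniform on the set, and for a
global study of the fibering maps. A pseudogradient flow and a degree
computation then show that minimizers are solutions.

Two changes make those steps unnecessary. First, we relax the identities to
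inequalities and subtract half of their left-hand sides from the energy.
Minimizers then exist for every $\mu$ by the direct method, and $\mu\Psi$ acts
as an ordinary penalty term. Second, all other constraints involve only $L^p$
norms, and criticality of a minimizer follows from finitely many strict
inequalities which are stable under weak convergence. So it is enough to check
these inequalities at the weak limit $z$, where the bumps do not interact. The
existence of least energy solutions of \eqref{lim} is obtained along the way.
Unlike \cite{GG2}, where the constants can be tracked, we get no explicit
bound for $\check\mu$.

Several ingredients come from earlier work. Orthogonal projections on the
components of $\Omega^+$ were used by Bonheure, Gomes and Habets \cite{BGH} to
find positive multibump solutions. The idea of testing the equation with the
positive and negative parts of these projections is due to Gir\~ao and Gomes
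\cite{GG1,GG2}, who built on the nodal Nehari set of Castro, Cossio and
Neuberger \cite{CCN} and on the localized constraints of Ramos and Tavares
\cite{RT}. Passing from a Nehari identity to an inequality, with a modified
functional, is a standard device in the theory of ground states; see for
instance \cite[Section~2.1]{IMN}. The second step in the proof of
Proposition~\ref{crit} is a form, without cut-off, of the perturbation argument
of Liu, Wang and Wang \cite{LWW}; see also \cite{DG} for this use of Miranda's
theorem. Our contribution is to combine these devices so that no projection
onto the constraint set is needed for compactness.

Related gluing methods based on Nehari constraints can be found in \cite{LW}
and \cite{NV}. Sign-changing multibump solutions for steep potential wells are
studied in \cite{Al} and \cite{ST}.

Section~\ref{s2} introduces the relaxed set and bounds its low energy
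functions. Section~\ref{s3} identifies the weak limits of the minimizers, shows
that the minimizers are solutions, and concludes the proof of
Theorem~\ref{thm}.

\section{A relaxed Nehari-type set and bounds for low energy
functions}\label{s2}

By (b), $t\mapsto t^{-\theta}F(x,ts)$ is nondecreasing for $t>0$. In
particular $F(x,s)=O(|s|^\theta)$ as $s\to0$, so that $f(\x0)=f'(\x0)=0$. By
(a) and the continuity of Nemytskii operators \cite[Chapter~1]{AP}, we have
$\Phi\in C^2(L^p(\Omega))$ and $\Psi\in C^1(L^p(\Omega))$, and $\Phi$, $\Phi'$
are bounded on bounded sets. By (b) and \eqref{V}, $\Psi\geq0$, and a function
$u\in H$ satisfies $\Psi(u)=0$ if and only if $u\in V$.

Given $u\in H$, let $v$ be its orthogonal projection on $V$. We define the
{\em components}\/ of $u$ by
\begin{equation}\label{comp}
u_1=v^+\chi_{\ot},\quad u_2=-v^-\chi_{\ot},\quad u_3=v^+\chi_{\ohat},\quad
u_0=u-u_1-u_2-u_3.
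\end{equation}
Thus $u_0=(u-v)-v^-\chi_{\ohat}+v\chi_{\ob}$ collects everything that should
vanish in the limit. The four components are mutually orthogonal in $H$. The
functions $u_1,u_2,u_3$ belong to $V$ and are {\em disjoint}, meaning that the
product of any two is zero a.e. If $u\in V$, then all four components belong to
$V$ and are disjoint.

Each component depends continuously on $u$ in $H$, because the maps
$v\mapsto v^\pm$ are continuous. If $u^n\rightharpoonup u$ in $H$, then the
components of $u^n$ converge to those of $u$ strongly in $L^p(\Omega)$, by
Rellich's theorem, and hence, being bounded, weakly in $H$.

From now on the index $i$ ranges over $\{1,2,3\}$, and conditions involving
$i$ are meant for all three values. Set
\begin{align}
K_i(u)&:=I_\mu'(u)u_i=\|u_i\|^2-\Phi'(u)u_i,\label{K}\\
E_\mu(u)&:=I_\mu(u)-\tfrac12\textstyle\sum_iK_i(u)\nonumber\\
&\phantom{:}=\tfrac12\|u_0\|^2+\mu\Psi(u)
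+\tfrac12\Phi'(u)(u-u_0)-\Phi(u).\label{E}
\end{align}
These formulas show that $K_i$ does not depend on $\mu$, and that $K_i$ and
$E_\mu$ are continuous and sequentially weakly lower semicontinuous on $H$. On
$V$ we have $I_\mu=I_0$ and $E_\mu=E_0$. For $y\in V$, disjointness gives
\begin{equation}\label{split}
K_i(y)=I_0'(y_i)y_i,\qquad E_0(y)=I_0(y_0)+E_0(y-y_0).
\end{equation}
The competitors for the limit problem form the set
$$
\cA:=\{y\in V:\ y_0=0,\ y_i\neq0,\ K_i(y)\leq0\}.
$$

\begin{Lem}\label{const}
There exist $e\in\cA$ and $0<\rho<R$ such that:
\begin{enumerate}
\item[{\rm (i)}] if $y\in V$ and $0<|y|_p\leq\rho$, then
$2I_0(y)\geq I_0'(y)y>0$;
\item[{\rm (ii)}] if $y\in\cA$ and $E_0(y)\leq E_0(e)$, then $\rho<|y_i|_p<R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $y\in V$ with $y_0=0$ and $y_i\neq0$. By (b), for $t\geq1$,
$$
K_i(ty)\leq t^2\|y_i\|^2-\theta t^\theta\int a^+F(\x y_i).
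$$
So $e:=ty$ belongs to $\cA$ if $t$ is large.

Let $\sigma=1-\lambda/\Lambda_1>0$. By (d),
\begin{equation}\label{coer}
\|y\|^2-\lambda\int a^+y^2\geq\sigma\|y\|^2\qquad\mbox{for }y\in V.
\end{equation}
Since $\Phi\in C^2(L^p(\Omega))$ and $f(\x0)=f'(\x0)=0$, we have
$\Phi'(y)y=\lambda\int a^+y^2+o(|y|_p^2)$ as $|y|_p\to0$. With \eqref{coer} and
the Sobolev inequality, this gives a $\rho>0$ such that $I_0'(y)y>0$ for
$y\in V$, $0<|y|_p\leq\rho$. The inequality $2I_0(y)\geq I_0'(y)y$ follows from
(b). This proves (i).

Let $y\in\cA$. Then $|y_i|_p>\rho$ by (i) and \eqref{split}. Also
$I_0'(y)y=\sum_iK_i(y)\leq0$, so \eqref{E}, (b) and \eqref{coer} yield
$$
E_0(y)=\int a^+\left[\tfrac12f(\x y)y-F(\x y)\right]
\geq\left(\tfrac12-\tfrac1\theta\right)\int a^+f(\x y)y
\geq\left(\tfrac12-\tfrac1\theta\right)\sigma\|y\|^2.
$$
Hence the functions $y\in\cA$ with $E_0(y)\leq E_0(e)$ are bounded in $H$, and
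(ii) holds for large $R$.
\end{proof}

We fix $e$, $\rho$ and $R$ as in the lemma.

\begin{Def}
The relaxed Nehari-type set is
$$
\cN:=\{u\in H:\ K_i(u)\leq0,\ \ |u_0|_p\leq\rho\leq|u_i|_p\leq R\}.
$$
\end{Def}

The set $\cN$ is sequentially weakly closed, and it contains $e$ by
Lemma~\ref{const}(ii).

\begin{Lem}\label{bound}
There is a constant $M$ such that, for all $\mu\geq0$,
$$
u\in\cN,\quad E_\mu(u)\leq E_0(e)\qquad\Rightarrow\qquad
\|u\|^2+\mu\Psi(u)\leq M.
$$
\end{Lem}

\begin{proof}
The functions in $\cN$ and their components are bounded in $L^p(\Omega)$.
Therefore $\|u_i\|^2\leq\Phi'(u)u_i$ is bounded on $\cN$, and so are the last
two terms in \eqref{E}. The inequality $E_\mu(u)\leq E_0(e)$ then bounds
$\frac12\|u_0\|^2+\mu\Psi(u)$.
\end{proof}

\section{Existence and convergence of the solutions}\label{s3}

Since $E_\mu(e)=E_0(e)$, Lemma~\ref{bound} and weak lower semicontinuity show
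that $E_\mu$ attains its minimum on $\cN$ for every $\mu\geq0$. We choose a
minimizer $u^\mu$.

\begin{Prop}\label{weak}
Let $\mu_n\to+\infty$. Along a subsequence, $u^{\mu_n}\rightharpoonup z$ in
$H$, where $z\in\cA$ minimizes $E_0$ on $\cA$ and satisfies $\rho<|z_i|_p<R$.
\end{Prop}

\begin{proof}
By Lemma~\ref{bound} we may assume $u^{\mu_n}\rightharpoonup z\in\cN$, and
$\Psi(z)=\lim\Psi(u^{\mu_n})=0$. So $z\in\cN\cap V$. For every $y\in\cN\cap V$,
\begin{equation}\label{min}
E_0(z)\leq\liminf E_0(u^{\mu_n})\leq\liminf E_{\mu_n}(u^{\mu_n})\leq E_0(y).
\end{equation}
By \eqref{split}, we may take $y=z-z_0$, and we find $I_0(z_0)\leq0$. As
$|z_0|_p\leq\rho$, Lemma~\ref{const}(i) forces $z_0=0$. Thus $z\in\cA$. Taking
$y=e$ gives $E_0(z)\leq E_0(e)$, whence $\rho<|z_i|_p<R$ by
Lemma~\ref{const}(ii). By the same lemma, any $y\in\cA$ with $E_0(y)<E_0(z)$
would belong to $\cN\cap V$, contrary to \eqref{min}.
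\end{proof}

To show that $u^\mu$ is a solution we use Miranda's theorem \cite{M}: {\em a
continuous map $T:[\alpha,\beta]^3\to\R^3$ has a zero if each $T_i$ is positive
on the face $t_i=\alpha$ and negative on the face $t_i=\beta$.} We also need
the quantities
$$
D_i(u):=\Phi''(u)(u_i,u_i)-\Phi'(u)u_i.
$$

\begin{Prop}\label{crit}
Let $\mu\geq0$ and let $u$ minimize $E_\mu$ on $\cN$. If
\begin{equation}\label{open}
|u_0|_p<\rho<|u_i|_p<R\qquad\mbox{and}\qquad D_i(u)>0,
\end{equation}
then $I_\mu'(u)=0$.
\end{Prop}

\begin{proof}
The inequalities for the $L^p$ norms in \eqref{open} persist in a neighborhood
$U$ of $u$ in $H$. Hence
\begin{equation}\label{loc}
w\in U,\quad K_i(w)\leq0\qquad\Rightarrow\qquad E_\mu(w)\geq E_\mu(u).
\end{equation}
For $t\in(0,\infty)^3$, the function $\varphi(t):=u_0+\sum_it_iu_i$ has
components $u_0$ and $t_iu_i$, and it equals $u$ in $\Omega^-$. By
orthogonality, and because $u_1,u_2,u_3$ are disjoint,
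\begin{equation}\label{fib}
I_\mu(\varphi(t))=I_\mu(u)+\sum_ih_i(t_i),\qquad
K_i(\varphi(t))=t_ih_i'(t_i),
\end{equation}
where
$$
h_i(\tau):=\tfrac12(\tau^2-1)\|u_i\|^2-\Phi(u+(\tau-1)u_i)+\Phi(u).
$$
The functions $h_i$ are of class $C^2$, and
$$
h_i(1)=0,\qquad h_i'(1)=K_i(u)\leq0,\qquad h_i'(1)-h_i''(1)=D_i(u)>0.
$$

{\em Step 1: $K_i(u)=0$.} By \eqref{fib},
$$
E_\mu(\varphi(t))=I_\mu(u)+\sum_i\left[h_i(t_i)-\tfrac12t_ih_i'(t_i)\right].
$$
The derivative of this expression with respect to $t_j$ at $t=(1,1,1)$ is
$\frac12D_j(u)>0$. Suppose $K_j(u)<0$ for some $j$. Decreasing $t_j$ slightly
from $1$ keeps $K_j$ negative, leaves the other two $K_i$ unchanged, and lowers
$E_\mu$. This contradicts \eqref{loc}. Therefore $h_i'(1)=0>h_i''(1)$ and
$E_\mu(u)=I_\mu(u)$.

{\em Step 2: $I_\mu'(u)=0$.} Suppose $I_\mu'(u)\psi<0$ for some $\psi\in H$. By
continuity there is $r\in(0,1)$ such that, for all $t\in Q:=[1-r,1+r]^3$ and
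$s\in[0,r]$,
\begin{equation}\label{small}
h_i''(t_i)<0,\qquad\varphi(t)+s\psi\in U,\qquad
I_\mu'(\varphi(t)+s\psi)\psi<0.
\end{equation}
By strict concavity, $h_i\leq0$ on $[1-r,1+r]$ and $h_i'(1-r)>0>h_i'(1+r)$. So
$K_i(\varphi(t))$ is positive on the face $t_i=1-r$ of $Q$ and negative on the
face $t_i=1+r$. Since the faces are compact, the same is true of
$K_i(\varphi(t)+s\psi)$ for some $s\in(0,r]$. Miranda's theorem gives $t\in Q$
such that $w:=\varphi(t)+s\psi$ satisfies $K_i(w)=0$. Then $w\in U$ and, by
\eqref{small} and \eqref{fib},
$$
E_\mu(w)=I_\mu(w)<I_\mu(\varphi(t))\leq I_\mu(u)=E_\mu(u).
$$
This again contradicts \eqref{loc}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm}]
Let $\mu_n\to+\infty$. We pass to the subsequence given by
Proposition~\ref{weak} and write $u^n=u^{\mu_n}\rightharpoonup z$. Since
$z=z_i$ wherever $z_i\neq0$, hypothesis (c) gives
$$
D_i(z)=\int a^+\left[f'(\x z_i)z_i^2-f(\x z_i)z_i\right]>0.
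$$
Thus $z$ satisfies \eqref{open}. The components of $u^n$ converge to those of
$z$ in $L^p(\Omega)$, and $\Phi\in C^2(L^p(\Omega))$. So $u^n$ satisfies
\eqref{open} for large $n$, and it solves \eqref{P} by
Proposition~\ref{crit}. We have shown that no sequence $\mu_n\to+\infty$
consists only of values for which $u^\mu$ fails to be a solution. Hence there
is $\check\mu$ such that $u^\mu$ solves \eqref{P} for all $\mu>\check\mu$.

For $\psi\in V$ and large $n$ we have
$\langle u^n,\psi\rangle=\Phi'(u^n)\psi$. In the limit, $z$ solves \eqref{lim}
on each component of $\Omega^+$. In particular $K_i(z)=0$, and $K_i(u^n)=0$ as
well. As $z\in\cN\cap V$, the minimality of $u^n$ gives
$$
I_0(u^n)\leq I_{\mu_n}(u^n)=E_{\mu_n}(u^n)\leq E_0(z)=I_0(z).
$$
Since $\Phi(u^n)\to\Phi(z)$, it follows that $\limsup\|u^n\|\leq\|z\|$.
Therefore $u^n\to z$ strongly in $H$.

Because $z\in\cA$, it vanishes in $\ob\cup\Omega^-$, and $z|_{\ot}=z_1+z_2$
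changes sign. The function $z|_{\ohat}=z_3$ is nonnegative, nonzero and weakly
superharmonic in $\ohat$, so it is positive by the strong maximum principle
\cite[Theorem~8.19]{GT}.

Finally, let $\tilde y$ be any nodal solution of \eqref{lim} on $\ot$, and
$\hat y$ any positive solution of \eqref{lim} on $\ohat$. Then
$y=\tilde y+\hat y$ belongs to $\cA$ and satisfies $K_i(y)=0$. By
Proposition~\ref{weak},
$$
I_0(z_1+z_2)+I_0(z_3)=E_0(z)\leq E_0(y)=I_0(\tilde y)+I_0(\hat y).
$$
The choice $\hat y=z_3$ shows that $z|_{\ot}$ has least energy, and the choice
$\tilde y=z_1+z_2$ shows that $z|_{\ohat}$ has least energy.
\end{proof}

\end{document}
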